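\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\crs}{\overline{\operatorname{cr}}}
\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}

\begin{document}
\title{On the Duplication Bound for the 2-Colored Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Aichholzer et al.\ showed that one 2-edge-colored straight-line drawing of a
complete graph, together with a suitable halving matching, yields an asymptotic
upper bound on the rectilinear 2-colored crossing number of $K_n$.
We give a short proof of this theorem. We write the constant down in advance
and check that one duplication step multiplies it by $16$.
The proof needs no halving condition and no parity assumption, and the bound
holds for every $n$ without an error term. Our constant is never larger than
the original one.
\end{abstract}

\section{Introduction}

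In a \emph{straight-line drawing} of a graph, the vertices are points with no
three collinear and the edges are segments. If the edges are colored, a crossing
is \emph{monochromatic} when its two edges have the same color. The
\emph{rectilinear 2-colored crossing number} $\crs_2(G)$ is the least number of
monochromatic crossings in a straight-line drawing of $G$ with two edge colors.
It appears, under another name, in the work of Pach et al.~\cite{pstt};
Schaefer's survey~\cite{survey} covers related parameters.

Good upper bounds for complete graphs are obtained by taking a small drawing and
repeatedly replacing each vertex by two nearby ones. \'Abrego and
Fern\'andez-Merchant~\cite{af} analyzed this process for uncolored drawings, and
\'Abrego et al.~\cite{acfls} extended it to initial sets of odd size.
Aichholzer et al.~\cite[Theorem~1]{two} proved the 2-colored version: if a
colored drawing on an even number $m$ of points has a \emph{$\chi$-halving
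matching} (see Section~\ref{sec:compare}), then
\begin{equation}\label{eq:old}
\crs_2(K_n)\le \frac{24A_0}{m^4}\binom n4+O(n^3),
\end{equation}
where $A_0$ is a rational number determined by the drawing, the coloring, and
the matching. From a computer-found drawing they obtained the coefficient
$0.11798016$. Their proof preserves the halving property through six cases,
records the edge counts of all descendants of a vertex in a binary tree, and
evaluates the resulting nested sums.

Hahn, Klinz, and Vogtenhuber~\cite{hkv} generalized the process to arbitrary
matchings and any number of colors, and lowered the coefficient to about
$0.117314$. Their analysis also follows the trees of descendants, and it rests
on closed forms for eleven sums.

In this paper we prove~\eqref{eq:old} without trees or sums over the iterations.
There are two ingredients. First, we do not maintain a halving matching.
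Each point carries only a line and a color, and its copies inherit that color.
As a result, the color degrees and their left--right imbalances double in each
step, up to a single edge. Second, an explicit expression in these numbers is
multiplied by exactly $16$ in each step, so only one step has to be examined.

Duplication along a line, and the classification of crossings by the points they
come from, are due to~\cite{af,two}. Our rule for the points called tight below
is Case~2 of~\cite{two}, which adapts the uncolored rule. Lines through only one
point were used in~\cite{acfls}, and the halving condition was already dropped
in~\cite{hkv}. What we add is the inheritance rule as a whole and its invariant.
The lower bounds and the crossing ratio of a fixed drawing, also studied
in~\cite{two} (see~\cite{fm} for the latter), are separate topics not treated here.

\medskip
\noindent\textbf{Outline.}
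Section~\ref{sec:upper} contains the theorem and its complete proof.
In Section~\ref{sec:compare} we verify that our constant is at most $A_0$, so
nothing is lost with respect to~\cite{two}.
Section~\ref{sec:open} lists two questions.

\section{Upper Bounds on $\crs_2(K_n)$}\label{sec:upper}

Let $P$ be a set of $m$ points in general position, let $\chi$ be a 2-coloring of
the edges it spans, and let $\crs_2(P,\chi)$ be the number of monochromatic
crossings. A \emph{frame} assigns to each $p\in P$ a color $c_p$ and a directed
line $\ell_p$ through $p$, so that no two of the lines coincide as point sets.
A point $p$ is \emph{tight} if $\ell_p$ contains an edge of color $c_p$, and
\emph{loose} otherwise. Put $\sigma(p)=0$ if $p$ is tight and $\sigma(p)=1$ if $p$
is loose.

For a color $c$, let $d_c(p)$ be the number of edges of color $c$ at $p$.
Let $\delta_c(p)$ be the number of these edges to the left of $\ell_p$ minus the
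number to the right; an edge contained in $\ell_p$ counts for neither side.
We omit the subscript when $c=c_p$. Define
\[
w(p)=\sum_c\bigl(d_c(p)^2+\delta_c(p)^2\bigr),\qquad
t(p)=\frac{7d(p)+1}{84}+\sigma(p)\,\frac{3-10\,\delta(p)}{280},
\]
and
\begin{equation}\label{eq:A}
A(P)=\crs_2(P,\chi)-\frac14\binom m2+\sum_{p\in P}\Bigl(\frac{w(p)}8+t(p)\Bigr).
\end{equation}
The rational number $A(P)$ depends on $\chi$ and on the frame as well as on $P$.

\begin{theorem}\label{thm:main}
For every set $P$ of $m\ge2$ points in general position, every 2-coloring of its
edges, every frame, and every $n\ge4$,
\[
\crs_2(K_n)\le\frac{24\,A(P)}{m^4}\binom n4 .
\]
\end{theorem}

\begin{proof}
Replace each $p\in P$ by its two \emph{copies} $p_1,p_2$, the points of $\ell_p$
at distance $\varepsilon$ from $p$. We call $p$ their \emph{parent}.
Let $Q$ be the set of all copies. Give each edge $p_iq_j$ the color of $pq$, give
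$p_1p_2$ the color $c_p$, and call this coloring $\chi'$.

Throughout, $\varepsilon>0$ is sufficiently small. Then three points with distinct
parents have the same orientation as their parents. If $q\notin\ell_p$, both copies
of $q$ lie on the same side of $\ell_p$ as $q$. If $q\in\ell_p$ and $q\neq p$, then
$\ell_p$ strictly separates the copies of $q$, because $\ell_q\ne\ell_p$.
In particular, $Q$ is in general position.

\begin{clm}\label{clm:count}
$\displaystyle \crs_2(Q,\chi')=16\,\crs_2(P,\chi)+\sum_{p\in P}w(p)-3\binom m2$.
\end{clm}

The monochromatic crossings whose endpoints have four distinct parents number
$16\,\crs_2(P,\chi)$. Every other one has both copies of some $p$ among its
endpoints. The short edge $p_1p_2$ is uncrossed, so such a crossing is between
edges $p_1a$ and $p_2b$. Here $a,b\in Q\setminus\{p_1,p_2\}$ lie on the same side
of $\ell_p$ and are joined to the copies of $p$ in the same color.
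Call any pair $(p,\{a,b\})$ with these two properties a \emph{candidate}.

The two sides of $\ell_p$ contain $d_c(p)+\delta_c(p)$ and $d_c(p)-\delta_c(p)$
points of $Q$ joined to the copies of $p$ in color $c$. So the number of candidates
at $p$ is
\[
\sum_c\left[\binom{d_c(p)+\delta_c(p)}2+\binom{d_c(p)-\delta_c(p)}2\right]
=w(p)-(m-1).
\]
If $a$ and $b$ have distinct parents, the line $ab$ misses the segment $p_1p_2$.
Then $p_1p_2$ and $ab$ are opposite sides of a convex quadrilateral, and the
candidate corresponds to exactly one monochromatic crossing.

It remains to consider the quadruples $\{p_1,p_2,q_1,q_2\}$.
If neither $\ell_p$ nor $\ell_q$ is the line $pq$, the quadruple gives two
candidates and one monochromatic crossing. Otherwise exactly one of them is,
and the quadruple gives one candidate and no crossing.
The candidates therefore overcount by exactly $\binom m2$.
Since $m(m-1)+\binom m2=3\binom m2$, Claim~\ref{clm:count} follows.

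\medskip
Next we give $Q$ a frame. Both copies of $p$ inherit the color $c_p$, and $p_1$
keeps the line $\ell_p$. The line of $p_2$ is obtained by turning $\ell_p$ about
$p_2$ through a small angle, as follows.
\begin{itemize}
\item If $p$ is loose, turn it so that $p_1$ falls to its right, and so little
that it meets no other point of $Q$ on the way.
\item If $p$ is tight, with the edge $pq$ on $\ell_p$, name the copies so that
$p_2$ is the one nearer to $q$. Turn the line until it passes through a copy of $q$.
It then has $p_1$ on one side, and $q$ and the other copy of $q$ on the other.
As $\varepsilon$ is small, all remaining points keep their sides.
\end{itemize}
The new lines are distinct. Indeed, a line could be assigned twice only as the
line $p_2q_2$ of two tight points $p$ and $q$, and that would require
$\ell_p=\ell_q$. The point $p_1$ is always tight, and $p_2$ is tight exactly when
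$p$ is.

\begin{clm}\label{clm:inv}
$A(Q)=16\,A(P)$.
\end{clm}

Each edge at $p$ gives two edges of its color at $p_i$, and the only further edge at
$p_i$ is $p_1p_2$. In the imbalances at $p_1$, the two copies of a point of $\ell_p$
cancel. The same holds at $p_2$ if $p$ is loose, and then $p_1$ contributes $-1$ in
color $c_p$. If $p$ is tight, then at $p_2$ the edge to $p_1$ cancels the edge to the
copy of $q$ off the line, since both have color $c_p$.
Thus $d_c$ and $\delta_c$ double for $c\neq c_p$. Writing $d,\delta,\sigma$ for the
values at $p$, we also have
\[
d(p_1)=d(p_2)=2d+1,\qquad \delta(p_1)=2\delta,\qquad \delta(p_2)=2\delta-\sigma .
\]
Put $W(p)=w(p_1)+w(p_2)-8w(p)$. Then
\[
W(p)=8d+2+\sigma(1-4\delta),\qquad
t(p_1)+t(p_2)=\frac{28d+16}{84}+\sigma\,\frac{13-20\delta}{280},
\]
and hence
\begin{equation}\label{eq:local}
\frac{W(p)}8+t(p_1)+t(p_2)=16\,t(p)+\frac14 .
\end{equation}
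Using Claim~\ref{clm:count}, identity~\eqref{eq:local}, and
$\binom{2m}2=4\binom m2+m$, we get
\begin{align*}
A(Q)&=16\,\crs_2(P,\chi)+\sum_p w(p)-3\binom m2-\frac14\binom{2m}2
      +\sum_p\Bigl(w(p)+16\,t(p)+\frac14\Bigr)\\
    &=16\,\crs_2(P,\chi)-4\binom m2+\sum_p\bigl(2w(p)+16\,t(p)\bigr)=16\,A(P).
\end{align*}
This proves Claim~\ref{clm:inv}.

\medskip
After $k$ steps we have a colored set $(Q_k,\chi_k)$ of $N=2^km$ points with
$A(Q_k)=A(P)N^4/m^4$. By~\eqref{eq:A}, $\crs_2(Q_k,\chi_k)=A(Q_k)+O(N^3)$.
We finish with the usual averaging argument (see~\cite{rt}).
For $N\ge n$, a uniformly random $n$-subset of $Q_k$ retains each crossing with
probability $\binom n4/\binom N4$. Therefore
\[
\crs_2(K_n)\le\frac{A(P)N^4/m^4+O(N^3)}{\binom N4}\binom n4 ,
\]
and the theorem follows by letting $k\to\infty$.\qed
\end{proof}

The proof works unchanged for any number of colors. With one color and a halving
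matching, every point is tight with $d=m-1$ and $\delta=0$. Then~\eqref{eq:A} gives
$24A(P)=24\,\crs(P)+3m^3-7m^2+\frac{30}7m$, where $\crs(P)$ counts all crossings.
This is the known uncolored formula~\cite{af,acfls}.

\section{Comparison with the Original Constant}\label{sec:compare}

Theorem~\ref{thm:main} already gives a bound of the form~\eqref{eq:old}.
The purpose of this section is only to show that its constant is as good.

Let $m$ be even. At each point $p$ one color then has more edges than the other.
Write $L>S$ for the two color degrees and $\delta_L,\delta_S$ for the corresponding
imbalances. A \emph{$\chi$-halving matching} assigns to each $p$ an edge at $p$,
using no edge twice, whose line satisfies $|\delta_L|\le1$.
The process of~\cite{two} duplicates every point along the line of its matching edge.
The constant $A_0$ is the limit of $16^{-k}$ times the number of monochromatic
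crossings after $k$ steps of that process.

\begin{proposition}\label{prop:compare}
If $m$ is even and $(P,\chi)$ has a $\chi$-halving matching, then some frame
satisfies $A(P)\le A_0$.
\end{proposition}

\begin{proof}
We first express $A_0$ in the form~\eqref{eq:A}. The table restates the six rules
of~\cite[Appendix~A.1]{two}, with all imbalances taken with respect to the matching
lines. It gives the color of the matching edge, the value of $|\delta_L|$, the degrees
$(L,S)$ at the copies, and the values of $\delta_S$ at the two copies.
In the first three rows, the copies stay in the row of their parent.
In Case~5, the first copy moves to the second row and the second copy to the third row.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
\text{Case}&\text{edge}&|\delta_L|&\text{new degrees}&\text{new }\delta_S&W&t_0\\ \hline
1,3&\text{minority}&1&(2L+1,\,2S)&2\delta_S\pm1&8L-2&\frac L{12}-\frac1{42}\\
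2&\text{minority}&0&(2L,\,2S+1)&2\delta_S,\ 2\delta_S&8S+2&\frac S{12}+\frac1{84}\\
4,6&\text{majority}&1&(2L,\,2S+1)&2\delta_S\pm1&8S-2&\frac S{12}-\frac1{42}\\
5&\text{majority}&0&(2L,\,2S+1)&2\delta_S,\ 2\delta_S+1&8S+4\delta_S+4&
   \frac S{12}+\frac{17}{672}+\frac{\delta_S}{32}
\end{array}
\]
Here $\pm$ means that each sign occurs at one copy. The column $W$ follows from the
preceding columns, and the last column defines $t_0(p)$.
Substitution shows that $t_0$ satisfies~\eqref{eq:local} in every row.
Claim~\ref{clm:count} does not depend on the colors of the edges $p_1p_2$, so it also
holds for the process of~\cite{two}. As in Claim~\ref{clm:inv}, that process therefore
multiplies the right side of~\eqref{eq:A}, with $t_0$ in place of $t$, by $16$ in each
step. After $k$ steps this expression differs from the number of monochromatic
crossings by $O(8^k)$, so its initial value is $A_0$.

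Now let $c_p$ be the minority color at $p$. Let $\ell_p$ be the matching line, except
in Cases~4 and~6. There, turn the matching line slightly about $p$, so that the matching
edge falls on the side with fewer majority edges. This makes $\delta_L=0$ and lowers
$w(p)$ by $1$. Direct every line so that $\delta_S\ge0$.
The lines are distinct, so this is a frame. We compare the contributions of $p$ to
$A(P)$ and to $A_0$.
\begin{itemize}
\item In Cases 1, 2, and 3 the point is tight, and $t=\frac S{12}+\frac1{84}$.
This equals $t_0$ in Case~2. In Cases~1 and~3 it is smaller than $t_0$, since $S\le L-1$.
\item In Cases 4 and 6 the point is loose. Counting the decrease of $w$, we have
$t-\frac18\le\frac S{12}+\frac{19}{840}-\frac18<t_0$.
\item In Case 5 the point is loose, and
$t=\frac S{12}+\frac{19}{840}-\frac{|\delta_S|}{28}<t_0$.
\end{itemize}
Summing over $p$ gives $A(P)\le A_0$.\qed
\end{proof}

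Consequently, every numerical bound obtained from~\cite[Theorem~1]{two} also follows
from Theorem~\ref{thm:main}. This includes the coefficient
$182873519/1550036250<0.11798016$, reported in~\cite{two} for a drawing with $135$
vertices (the number of vertices is even from the first duplication on).
We quote that computer evaluation and have not repeated it.

\section{Conclusion and Open Problems}\label{sec:open}

The duplication bound of~\cite{two} follows from one crossing count and the
identity~\eqref{eq:local}. We claim no new numerical record; the additional rules allowed
in~\cite{hkv} can give a smaller constant than ours on a given drawing.
Two questions remain.
\begin{enumerate}
\item[(1)] Formula~\eqref{eq:A} is easy to evaluate. Does a search that minimizes it
directly, in place of the number of monochromatic crossings, find better initial drawings?
\item[(2)] Can the same constant be reached with no iteration, by replacing each point once
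by a simple cluster, in the spirit of~\cite{acfls}?
\end{enumerate}

\end{document}
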